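\documentclass[oneside]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\title{A large cardinal dichotomy for homomorphism-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E55, 03E75; Secondary 03E05, 03C75, 08A45, 05C63}
\keywords{Compactness, Homomorphism, Constraint Satisfaction, Core, Square,
Weakly Compact Cardinal, Strongly Compact Cardinal}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Col}{Col}

\newtheorem{fact}{Fact}
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{observation}[fact]{Observation}
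\newtheorem{proposition}[fact]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[fact]{Question}
\newtheorem{definition}[fact]{Definition}

\begin{document}

\begin{abstract}
Given an infinite relational structure $\cB$, we ask for which cardinals
$\kappa$ the existence of a homomorphism to $\cB$ is decided by the
substructures of size less than $\kappa$. We prove a dichotomy for all
structures with constants, and more generally for all cores. Either the
existence of homomorphisms to $\cB$ is absolute for forcing, in which case
$\kappa=|B|^+$ works, or the existence of any such $\kappa$ has large cardinal
strength. The two cases are separated by an intersection property of primitive
positively definable relations. In $L$, every structure of the second kind
characterizes weak compactness among the sufficiently large regular cardinals.
\end{abstract}

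\maketitle

\section{Introduction}

Let $\cB$ be a relational structure with domain $B$, and let $\kappa$ be an
infinite cardinal. We call $\cB$ \emph{$\kappa$-compact} if a structure $\cA$ in
the same language has a homomorphism to $\cB$ as soon as all of its
substructures of size less than $\kappa$ do. This is the
\emph{$\kappa$-homomorphism-compactness} of Feller and Holy \cite{fh}. The least
such $\kappa$, if there is one, is the \emph{compactness number} of $\cB$. If
the implication holds for all $\cA$ of size~$\kappa$, we call $\cB$
\emph{compact at $\kappa$}. Finite structures are $\omega$-compact, by the
argument of De Bruijn and Erd\H{o}s \cite{be}. For infinite structures, large
cardinals give the following upper bounds \cite[Proposition 16]{fh}.

\begin{proposition}[Feller, Holy]\label{prop:fh}
Let $|B|<\kappa$. If $\kappa$ is strongly compact, or just $|B|^+$-strongly
compact, then $\cB$ is $\kappa$-compact. If $\kappa$ is weakly compact, then
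$\cB$ is compact at $\kappa$.
\end{proposition}

For several particular structures, it is known that large cardinals cannot be
avoided. Feller and Holy prove that the structure which encodes list colouring
with $\delta$ colours, for regular $\delta<\kappa$, is $\kappa$-compact exactly
if $\kappa$ is $\delta^+$-strongly compact. For infinite complete graphs, Shelah
\cite{sh90,sh13} and Rinot \cite{rinot} obtain failures of compactness from
non-reflecting stationary sets and from squares. Cort\'es-Izurdiaga and
\v{S}aroch \cite{cs} show that if $0^\sharp$ does not exist, then every
$\kappa$-pure-injective module is pure-injective. On the other hand,
$(\omega,<)$ has compactness number $\omega_1$ in $\ZFC$.

\medskip

This raises the problem of determining \emph{which} structures need large
cardinals. Its counterpart for finite structures and the axiom of choice, which
motivated \cite{fh}, is well understood. K\'atay, T\'oth and Vidny\'anszky
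\cite{ktv} identified the finite structures whose compactness is equivalent to
the ultrafilter lemma, and those whose compactness is provable in $\ZF$ are the
structures of width~$1$ (see \cite{lsstz}; this was also announced by Tardif).
We solve the problem for infinite structures of any size and in any language,
provided that they are cores in the following sense.

\begin{definition}\label{def:main}
Let $\cB$ be an infinite relational structure.
\begin{itemize}
\item A set $C\subseteq B$ is \emph{rigid} if for every endomorphism $g$ of
$\cB$, there is an endomorphism $f$ of $\cB$ such that $f\circ g$ is the
identity on $C$.
\item $\cB$ is a \emph{core} if all subsets of $B$ of size less than $|B|$ are
rigid.
\item $\cB$ is \emph{absolute} if every structure that has a homomorphism to
$\cB$ in some forcing extension already has one in the ground model.
\end{itemize}
\end{definition}

Any infinite structure becomes a core once we add \emph{constants}, that is, a
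unary predicate $\{b\}$ for each $b\in B$. Cores therefore cover all list
homomorphism problems, all problems of extending partial homomorphisms, and all
problems of solving equations with parameters in an algebra, which is the
setting of Mycielski's equational compactness \cite{myc}. Infinite complete
graphs and $(\mathbb Q,<)$ are cores even without constants.

Let us call an infinite cardinal $\mu$ \emph{$\theta$-suitable} if
$\mu^\theta=\mu$, $2^\mu=\mu^+$, and Jensen's principle $\square_\mu$ holds. Our
main result is the following dichotomy.

\begin{theorem}\label{th:main}
Let $\cB$ be a core of infinite size $\delta$.
\begin{enumerate}
\item If $\cB$ is absolute, then $\cB$ is $\delta^+$-compact.
\item If $\cB$ is not absolute, then there is a regular cardinal $\theta$ such
that $\cB$ is not compact at $\mu^+$ for any $\theta$-suitable $\mu$.
\end{enumerate}
Moreover, the following hold.
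\begin{enumerate}
\item[(a)] If there is no inner model with a measurable cardinal, then $\cB$ is
$\kappa$-compact for some $\kappa$ if and only if it is $\delta^+$-compact, if
and only if it is absolute.
\item[(b)] If $V=L$ and $\cB$ is not absolute, then a sufficiently large regular
cardinal~$\lambda$ is weakly compact if and only if $\cB$ is compact at
$\lambda$.
\item[(c)] Let $\kappa>\delta$ be strongly compact, and suppose that for every
$\theta<\kappa$ there is a $\theta$-suitable cardinal below $\kappa$. If $\cB$
is not absolute, then its compactness number is exactly $\kappa$.
\end{enumerate}
\end{theorem}

Thus, a single unsolvable instance that becomes solvable after forcing, however
small it may be, shows that compactness needs large cardinals. For the complete
graph $K_\delta$, such an instance is $K_{\delta^+}$, and for $(\mathbb Q,<)$,
it is $(\omega_1,<)$. In Theorem~\ref{th:algebraic}, we also characterize the
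absolute cores without reference to forcing or to instances. They are those in
which certain families of dense definable relations have a common point, which
we call a \emph{centre}.

The bound in (1) is optimal, and (2) cannot be improved so as to make the
compactness number itself a large cardinal:

\begin{theorem}\label{th:optimal}\leavevmode
\begin{enumerate}
\item For every infinite $\delta$, there is an absolute core of size $\delta$
with compactness number $\delta^+$.
\item There is a countable core that is not absolute, and that has compactness
number $\aleph_2$ after forcing with $\Col(\omega_1,{<}\kappa)$ for a strongly
compact~$\kappa$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{th:main} uses compactness at one large cardinal
transfinitely many times, in order to build a homomorphism on a small structure.
Each use carries the construction past a limit stage. The systems to which
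compactness is applied are obtained by attaching constraints to the branches of
a tree, according to guesses at a potential solution. This device is familiar
from almost free modules and tree modules \cite{em,saroch}, and from Shelah's
graphs \cite{sh90}. What is new is the notion of a centre, together with the
induction which shows that centres suffice to solve every locally consistent
instance.

\medskip

The paper is organized as follows. Sections \ref{section:definable} and
\ref{section:consistency} collect what we need about definable relations and
local consistency. In Section \ref{section:trees}, we construct trees that
combine a guessing property with local freeness. In Section
\ref{section:centres}, we introduce centres, and use these trees to turn a
missing centre into a failure of compactness. Section \ref{section:main}
contains the main induction and the proof of Theorem \ref{th:main}. Theorem
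\ref{th:optimal} is proved in Section \ref{section:optimal}, and Appendix
\ref{appendix} determines which side of the dichotomy an $\omega$-categorical
structure falls on.

\section{Definable Relations}\label{section:definable}

Languages may have any size, but all of their relation symbols have finite
positive arity. A \emph{system} over $\cB$ is a set of atomic formulas in any
set of variables, where equations $u=v$ are allowed. A \emph{solution} is an
assignment of elements of $B$ to the variables that satisfies all of these
formulas. The \emph{diagram} of $\cB$ is the system $\Delta$, in variables $u_b$
for $b\in B$, that contains $P(u_{b_1},\dots,u_{b_n})$ whenever
$P(b_1,\dots,b_n)$ holds in $\cB$. Its solutions are the endomorphisms of $\cB$.

\begin{definition}
A relation $R\subseteq B^J$ is \emph{definable} in $\cB$ if there is a system
$\Sigma$, with distinct distinguished variables $v_j$ for $j\in J$, such that
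\[R=\{\langle h(v_j)\mid j\in J\rangle\mid h\text{ is a solution of }\Sigma\}.\]
The other variables of $\Sigma$ are called \emph{auxiliary}.\footnote{So
\emph{definable} always means definable by an infinitary primitive positive
formula.}
\end{definition}

Definable relations are preserved by endomorphisms. They are closed under
projections, under adding dummy coordinates, and under arbitrary intersections
(keeping the auxiliary variables disjoint). For $C\subseteq B$, we let $\cB_C$
be the expansion of $\cB$ by the predicates $\{c\}$ for $c\in C$. In $\cB_C$, we
may also fix any set of coordinates of a definable relation to values from $C$.

\begin{observation}\label{obs:size}
If $\theta$ is infinite and $|B|,|J|\le\theta$, then every nonempty definable
$R\subseteq B^J$ is defined by a system with at most $2^{2^\theta}$ variables.
\end{observation}
\begin{proof}
Take any system that defines $R$, and choose a solution $h_z$ that yields $z$
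for each $z\in R$. Identify two auxiliary variables if every $h_z$ gives them
the same value. The resulting system still defines $R$, and has at most
$|B|^{|R|}$ auxiliary variables.
\end{proof}

\begin{observation}\label{obs:rigid}
The empty set is rigid. Subsets of rigid sets, and images of rigid sets under
endomorphisms, are rigid.
\end{observation}
\begin{proof}
Only the last statement needs an argument. Let $C$ be rigid, and let $e$ and $g$
be endomorphisms. If $f\circ g\circ e$ is the identity on $C$, then
$(e\circ f)\circ g$ is the identity on $e[C]$.
\end{proof}

The next lemma removes rigid parameters, and turns systems into structures.

\begin{lemma}\label{lem:convert}
Let $\cB$ be infinite, let $C\subseteq B$ be rigid, and let $\Sigma$ be a system
over $\cB_C$ with at most $\lambda$ variables, where $\lambda>|B|$. There is a
structure $\cA$ of size at most $\lambda$ in the language of $\cB$ such that:
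\begin{enumerate}
\item[(i)] If $\cA$ has a homomorphism to $\cB$, then $\Sigma$ has a solution.
\item[(ii)] If $\Sigma$ has a solution in a forcing extension, then $\cA$ has a
homomorphism to $\cB$ in that extension.
\item[(iii)] If all subsets of $\Sigma$ of size less than $\lambda$ have
solutions, then all substructures of $\cA$ of size less than $\lambda$ have
homomorphisms to $\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Obtain $\Sigma'$ from $\Sigma$ by adding the diagram $\Delta$ in new variables,
and replacing each formula $v\in\{c\}$, for $c\in C$, by $v=u_c$. A solution of
a subset of $\Sigma$ extends, via $u_b\mapsto b$, to a solution of $\Delta$ and
of the corresponding subset of $\Sigma'$. Conversely, if $h$ solves $\Sigma'$,
then $g\colon b\mapsto h(u_b)$ is an endomorphism. Choose an endomorphism $f$
such that $f\circ g$ is the identity on $C$. Then $f\circ h$ solves $\Sigma$.

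Let $A$ be the set of variables of $\Sigma'$ modulo the equivalence relation
generated by its equations. Let a relation hold of a tuple of classes if
$\Sigma'$ asserts it of some tuple of representatives. Homomorphisms from $\cA$
to $\cB$ correspond to solutions of $\Sigma'$, in any forcing extension. This
gives (i) and (ii).

For (iii), let $X\subseteq A$ have size less than $\lambda$, and choose a
representative $v_a$ of each $a\in X$. Suppose that some relation holds of
$(a_1,\dots,a_n)\in X^n$, but not of $(b_1,\dots,b_n)\in B^n$. Then there is a
finite subset of $\Sigma'$ that has no solution mapping each $v_{a_i}$ to $b_i$.
Choose one such subset for every such pair of tuples. Their union has size less
than $\lambda$, so it has a solution $h$, and $a\mapsto h(v_a)$ is a
homomorphism on $X$.
\end{proof}

\section{Local Consistency}\label{section:consistency}

Fix structures $\cA$ and $\cB$ in the same language, with $\cB$ infinite. A
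\emph{partial homomorphism} is a homomorphism from a (possibly empty)
substructure of $\cA$ to $\cB$. The following is an unbounded version of the
existential pebble game of Kolaitis and Vardi \cite{kv}.

\begin{definition}
A family $\cS$ of partial homomorphisms is \emph{extensible} if for all
$y\in\cS$ and $a\in A$, the map $y$ has an extension in $\cS$ with domain
$\dom(y)\cup\{a\}$. A map is \emph{good} if it belongs to an extensible family.
We call $\cA$ \emph{consistent} if the empty map is good.
\end{definition}

The good maps form an extensible family. So do their restrictions, and hence
restrictions of good maps are good.

We will need a stratification of goodness. By recursion on $\alpha$, for all
$J\subseteq A$, let $G_\alpha(J)$ be the set of partial homomorphisms $y$ with
domain $J$ such that
\[\forall\beta<\alpha\ \forall a\in A\ \exists z\in G_\beta(J\cup\{a\})\quad
y\subseteq z.\]
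We write $y\in G_\alpha$ for $y\in G_\alpha(\dom(y))$.

\begin{lemma}\label{lem:rank}
Each $G_\alpha(J)$ is definable in $\cB$. There is an ordinal $\alpha^*$ such
that for every $J\subseteq A$, the good maps with domain $J$ are exactly the
elements of $G_{\alpha^*}(J)$.
\end{lemma}
\begin{proof}
The set of partial homomorphisms with domain $J$ is definable, and $G_\alpha(J)$
is its intersection with projections of sets $G_\beta(J\cup\{a\})$ for
$\beta<\alpha$. So the first statement follows by induction. Also by induction,
good maps belong to every $G_\alpha$. The sets $G_\alpha(J)$ decrease with
$\alpha$, so there is $\alpha^*$ with $G_{\alpha^*+1}(J)=G_{\alpha^*}(J)$ for
all $J$. Then $\bigcup_J G_{\alpha^*}(J)$ is extensible.
\end{proof}

The next proposition yields Theorem \ref{th:main}, (1).

\begin{proposition}\label{prop:consistent}\leavevmode
\begin{enumerate}
\item[(i)] $\cA$ is consistent if and only if it has a homomorphism to $\cB$ in
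some forcing extension.
\item[(ii)] If all substructures of $\cA$ of size at most $|B|$ have
homomorphisms to $\cB$, then $\cA$ is consistent.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\cA$ is consistent, then forcing with the finite good maps adds a
homomorphism. Conversely, if $\dot h$ is forced to be a homomorphism, then the
finite maps that some condition forces to be contained in $\dot h$ form an
extensible family.

For (ii), let $\cS$ consist of all partial maps $y$ from $A$ to $B$ such that
for every $X\subseteq A$ of size at most $|B|$, the map $y\res X$ extends to a
homomorphism on $X$. Then $\emptyset\in\cS$, and the elements of $\cS$ are
partial homomorphisms. Let $y\in\cS$ and $a\notin\dom(y)$. If for each $b\in B$
some $X_b$ witnessed that $y\cup\{(a,b)\}\notin\cS$, then
$\{a\}\cup\bigcup_{b\in B}X_b$ would witness that $y\notin\cS$. Hence $\cS$ is
extensible.
\end{proof}

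\section{Some Tree Constructions}\label{section:trees}

Trees may have many roots, and limit ordinals are nonzero. If $t$ is a node of a
tree and $\xi\le\hgt(t)$, then $t_\xi$ denotes the node of height $\xi$ below or
equal to $t$. A \emph{segment} is a nonempty convex chain whose least element
does not have limit height.

\begin{definition}
Let $\theta<\lambda$ be uncountable regular cardinals. A
\emph{$(\theta,\lambda)$-guessing tree} is a tree $T$ of size at most $\lambda$,
all of whose nodes have height at most $\theta$, together with a map
$\ell\colon T\to\theta$, such that:
\begin{enumerate}
\item[(G)] For every $h\colon T\to\theta$, there is a node $t$ of height
$\theta$ with $\ell(t_{\xi+1})=h(t_\xi)$ for all $\xi<\theta$.
\item[(F)] Every subset of $T$ of size less than $\lambda$ is contained in a
downward closed subset of $T$ that can be partitioned into segments.
\end{enumerate}
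\end{definition}

Our trees come from \emph{coherent sequences} on $\lambda$. Such a sequence
assigns a club $C_\beta\subseteq\beta$ to each limit ordinal $\beta<\lambda$, so
that $C_\alpha=C_\beta\cap\alpha$ whenever $\alpha<\beta$ is a limit point of
$C_\beta$. In this case we write $\alpha\prec\beta$. This is a tree order on the
limit ordinals below $\lambda$. The principle $\square_\mu$ states that there is
a coherent sequence on $\mu^+$ with $\ot(C_\beta)\le\mu$ for all $\beta$.

\begin{lemma}\label{lem:free}
Fix a coherent sequence on a regular cardinal $\lambda$. Let $T$ be a set of
limit ordinals below $\lambda$, such that every node of limit height in
$(T,\prec)$ is the supremum of its predecessors in $T$. Then $(T,\prec)$
satisfies \textup{(F)}.
\end{lemma}
\begin{proof}
Let $I(\varepsilon,\beta)=\{\alpha\preceq\beta\mid\alpha>\varepsilon\}$. We show
by induction on $\gamma<\lambda$ that the limit ordinals $\le\gamma$ can be
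partitioned into sets of this form. Only limit ordinals $\gamma$ need attention.
We let $I(0,\gamma)$ be one of the pieces. The remaining limit ordinals are
those in the intervals $(\varepsilon,\beta]$, where $\varepsilon<\beta$ are
consecutive elements of $C_\gamma\cup\{0\}$. On each such interval, we use the
trace of the partition obtained for $\beta$. Its pieces again have the required
form.

Now $T\cap(\gamma+1)$ is downward closed in $T$, and is partitioned into convex
chains of the form $T\cap I(\varepsilon,\beta)$. An element of such a chain that
has limit height has predecessors in $T$ above $\varepsilon$, so it is not the
least element. Since $\lambda$ is regular, (F) follows.
\end{proof}

The guessing argument below is a variant of the standard derivation of diamonds
from cardinal arithmetic, which goes back to Kunen, Gregory and Shelah (compare
\cite{ass,sh10}).

\begin{proposition}\label{prop:suitable}
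If $\theta$ is regular and uncountable, and $\mu$ is $\theta$-suitable, then
there is a $(\theta,\mu^+)$-guessing tree.
\end{proposition}
\begin{proof}
Let $\lambda=\mu^+$, and fix a sequence witnessing $\square_\mu$. Let $Q$ be the
set of pairs $(p,q)$ such that $p\colon\theta+1\to\mu+1$ is a strictly
increasing continuous sequence of limit ordinals, and $q\colon\theta\to\mu$.
Then $|Q|=\mu$, so we may enumerate the functions from $Q$ to $\theta$ as
$\langle f_\gamma\mid\gamma<\lambda\rangle$. For $0<\beta<\lambda$, fix a
surjection $e_\beta\colon\mu\to\beta$.

For $i=(p,q)\in Q$, let $T_i=\{\beta\mid\ot(C_\beta)\in\ran(p)\}$, ordered by
$\prec$. If $\ot(C_\beta)=p(\xi)$, then the predecessors of $\beta$ in $T_i$ are
the $p(\eta)$-th elements of $C_\beta$ for $\eta<\xi$. So $\beta$ has height
$\xi$. By the continuity of $p$ and Lemma \ref{lem:free}, $T_i$ satisfies (F).
If $\beta\in T_i$ has height $\xi+1$, let
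\[\ell_i(\beta)=f_{e_\beta(q(\xi))}(i),\]
and let $\ell_i$ be $0$ on all other nodes.

Suppose that for every $i\in Q$, some $h_i$ is a counterexample to (G) for
$(T_i,\ell_i)$. Extend each $h_i$ to a function from $\lambda$ to $\theta$. For
$\alpha<\lambda$, choose $\gamma(\alpha)$ such that
$f_{\gamma(\alpha)}(i)=h_i(\alpha)$ for all $i\in Q$. Let $E$ be the club of
ordinals that are closed under $\alpha\mapsto\gamma(\alpha)$, and let $\beta$ be
a limit point of $E$ of cofinality $\theta$. Since $\theta$ is uncountable,
there is a continuous increasing sequence
$\langle\alpha_\xi\mid\xi\le\theta\rangle$ in $E$ with $\alpha_\theta=\beta$,
and with $\alpha_\xi\prec\beta$ for $\xi<\theta$. Let
$p(\xi)=\ot(C_{\alpha_\xi})$ for $\xi\le\theta$. For $\xi<\theta$, choose
$q(\xi)$ with $e_{\alpha_{\xi+1}}(q(\xi))=\gamma(\alpha_\xi)$. Then
$i=(p,q)\in Q$, the node $\alpha_\xi$ has height $\xi$ in $T_i$, and
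\[\ell_i(\alpha_{\xi+1})=f_{\gamma(\alpha_\xi)}(i)=h_i(\alpha_\xi)\]
for all $\xi<\theta$. This contradicts the choice of $h_i$.
\end{proof}

For Theorem \ref{th:main}, (b), and only there, we use square with built-in
diamond in~$L$. See \cite{ass} for successor cardinals, and
\cite[Section 3]{sh90} and \cite[Section 3]{br} for inaccessible cardinals.

\begin{fact}\label{fact:L}
Assume $V=L$. Let $\theta<\lambda$ be uncountable regular cardinals, with
$\lambda$ not weakly compact. Then there are a coherent sequence on $\lambda$
and sets $X_\beta\subseteq\beta$ such that:
\begin{itemize}
\item $X_\alpha=X_\beta\cap\alpha$ whenever $\alpha\prec\beta$.
\item For every $X\subseteq\lambda$ and every club $E\subseteq\lambda$, there is
$\gamma$ such that $X_\gamma=X\cap\gamma$, $\ot(C_\gamma)\ge\theta$, and all
$\beta\prec\gamma$ belong to $E$.
\end{itemize}
\end{fact}

\begin{corollary}\label{cor:L}
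Under the assumptions of Fact \ref{fact:L}, there is a
$(\theta,\lambda)$-guessing tree.
\end{corollary}
\begin{proof}
Let $T$ consist of the ordinals of height at most $\theta$ with respect to
$\prec$. The set of predecessors of $\beta$ is closed in $\beta$, so Lemma
\ref{lem:free} applies. If $\beta\in T$ has an immediate predecessor $\alpha$,
let $\ell(\beta)$ be the least $\zeta<\theta$ with
$\theta\cdot\alpha+\zeta\in X_\beta$, if there is one. In all other cases, let
$\ell(\beta)=0$. Given $h\colon T\to\theta$, obtain $\gamma$ from Fact
\ref{fact:L} for $X=\{\theta\cdot\alpha+h(\alpha)\mid\alpha\in T\}$ and
$E=\{\beta<\lambda\mid\theta\cdot\beta=\beta\}$. The node $t\preceq\gamma$ of
height $\theta$ is as required in (G).
\end{proof}

\section{Centres}\label{section:centres}

Let $\nu$ be a limit ordinal. A \emph{tree on $B$ of length $\nu$} is a nonempty
set $Y\subseteq B^{<\nu}$ that is closed under initial segments.

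\begin{definition}
Let $Y$ be a tree on $B$ of length $\nu$.
\begin{itemize}
\item Let $\xi\le\nu$ be a limit ordinal. A relation $R\subseteq B^\xi$ is
\emph{$Y$-dense} if every $y\in Y$ of length less than $\xi$ extends to some
$z\in R$ whose proper initial segments all belong to $Y$.
\item A sequence $x\in B^\nu$ is a \emph{centre of $Y$ in $\cB$} if
$x\res\xi\in R$ whenever $\xi\le\nu$ is a limit ordinal and $R\subseteq B^\xi$
is $Y$-dense and definable in $\cB$.
\end{itemize}
\end{definition}

A centre need not be a branch through $Y$. For example, in a well-order with
constants, all definable relations are closed under pointwise minima, and we
obtain a centre by taking the least value that occurs in $Y$ at each coordinate
(where there is one).

\begin{proposition}\label{prop:system}
Let $\theta$ be an infinite cardinal with $|B|\le\theta$, and let $Y$ be a tree
on $B$ of length $\nu\le\theta$ that has no centre in $\cB$. Let $T$ be a tree
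with nodes of height at most $\theta$, and let $\ell\colon T\to\theta$ satisfy
\textup{(G)}. Then there are systems $\Sigma_t$ over $\cB$ for $t\in T$, each
with at most $2^{2^\theta}$ variables, such that:
\begin{enumerate}
\item[(i)] $\bigcup_{t\in T}\Sigma_t$ has no solution.
\item[(ii)] If a downward closed set $T'\subseteq T$ can be partitioned into
segments, then $\bigcup_{t\in T'}\Sigma_t$ has a solution. This also holds in
any forcing extension, for partitions each of whose segments belongs to the
ground model.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $B\subseteq\theta$. Replace all values of $\ell$ outside of
$B$ by a fixed element of $B$. This preserves (G) for functions
$h\colon T\to B$. The \emph{guess} of a node $t$ is the sequence
\[g_t=\langle\ell(t_{\eta+1})\mid\eta<\hgt(t)\rangle.\]
Guesses extend one another along chains of $T$.

Call a sequence $s$ of limit length $\xi\le\nu$ \emph{rejected} if there is a
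definable $Y$-dense $R_s\subseteq B^\xi$ with $s\notin R_s$, and fix such an
$R_s$. Since $Y$ has no centre, every element of $B^\theta$ has a rejected
initial segment. Call $t$ \emph{live} if neither $g_t$ nor any of its initial
segments is rejected. Call $t$ \emph{critical} if $g_t$ is rejected, but none of
its proper initial segments is. All predecessors of live or critical nodes are
live.

Take a variable $v_t$ for each $t\in T$. If $t$ is critical, use Observation
\ref{obs:size} to let $\Sigma_t$ be a system with at most $2^{2^\theta}$
variables that expresses
\[\langle v_{t_\eta}\mid\eta<\hgt(t)\rangle\in R_{g_t}.\]
We use new auxiliary variables for each $t$. For all other $t$, let
$\Sigma_t=\emptyset$.

For (i), suppose that there is a solution, and let $h(t)\in B$ be the value of
$v_t$. By~(G), there is a node of height $\theta$ whose guess is the sequence of
values of $h$ on its predecessors. Some node $t$ below or equal to it is
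critical. Then $\Sigma_t$ implies that $g_t\in R_{g_t}$, which is a
contradiction.

\medskip

For (ii), we only consider those segments $c$ of the partition whose least
element is live. A critical node of $T'$ has limit height, so it is not the
least element of its segment, and therefore lies in such a $c$. Extend
$\bigcup_{t\in c}g_t$ to an element of $B^\theta$, let $s_c$ be the shortest
rejected initial segment of the result, and let $\xi_c$ be the length of $s_c$.
A node $t\in c$ is live if and only if $\hgt(t)<\xi_c$. If $t\in c$ is critical,
then $g_t=s_c$.

By recursion on $\hgt(\min c)$, we choose $z_c\in R_{s_c}$ whose proper initial
segments all belong to $Y$. If $\min c$ is a root, let $y=\emptyset$. Otherwise,
$\min c$ has height $\eta+1$ for some $\eta$, and its immediate predecessor is a
live node of a segment $c'$ that has already been treated. Since $\xi_{c'}>\eta$
is a limit ordinal, $y=z_{c'}\res(\eta+1)$ belongs to $Y$. In both cases, $y$
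has length $\hgt(\min c)<\xi_c$. As $R_{s_c}$ is $Y$-dense, we can choose $z_c$
extending $y$.

For each live $t\in c$, assign the value $z_c(\hgt(t))$ to $v_t$. If $t\in c$ is
live or critical, then $v_{t_\eta}$ receives the value $z_c(\eta)$ for every
$\eta<\hgt(t)$. For $\eta\ge\hgt(\min c)$, this holds because $c$ is convex. For
smaller $\eta$, it follows inductively, because $z_c$ extends~$y$. Thus, for
critical $t\in c$, the distinguished variables of $\Sigma_t$ receive the values
$z_c\in R_{g_t}$. We can now choose values for the auxiliary variables of each
$\Sigma_t$ separately.

If the partition lies in a forcing extension, but each $c$ is in the ground
model, then we choose each $s_c$ in the ground model. The rest of the argument
only uses properties of the fixed sets $Y$, $R_s$ and $\Sigma_t$ that persist to
the extension.
\end{proof}

\begin{corollary}\label{cor:centres}
Let $\cB$ be infinite, and let $\theta\ge|B|$ be regular and uncountable. Assume
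one of the following.
\begin{enumerate}
\item[(i)] There is a regular $\lambda\ge 2^{2^\theta}$ such that $\cB$ is
compact at $\lambda$ and there is a $(\theta,\lambda)$-guessing tree.
\item[(ii)] $\cB$ is absolute.
\end{enumerate}
Then for every rigid $C\subseteq B$, every tree on $B$ of length at most
$\theta$ has a centre in~$\cB_C$.
\end{corollary}
\begin{proof}
Suppose that $Y$ has no centre in $\cB_C$. In case (i), apply Proposition
\ref{prop:system} to $\cB_C$, $Y$ and the guessing tree. We obtain a system with
at most $\lambda$ variables that has no solution, while by (F), all of its
subsets of size less than $\lambda$ have solutions. By Lemma \ref{lem:convert},
$\cB$ is not compact at $\lambda$.

In case (ii), let $T$ be the tree of all sequences from $\theta$ of length at
most $\theta$. Let $\ell(t)$ be the last entry of $t$ if there is one, and $0$
otherwise. Given $h$, the sequence defined by $t(\xi)=h(t\res\xi)$ witnesses
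(G). Let $\Sigma$ be the system without solution that Proposition
\ref{prop:system} provides. In a forcing extension in which $T$ is countable,
enumerate its nodes of height $\theta$ without repetitions as
$\langle t^n\mid n<\omega\rangle$. Let $c_n$ consist of the initial segments of
$t^n$, including $t^n$, that are not initial segments of any $t^m$ with $m<n$.
Two distinct sequences have a longest common initial segment, so the $c_n$
partition $T$ into segments from the ground model. Hence $\Sigma$ has a solution
in the extension. By Lemma \ref{lem:convert}, $\cB$ is not absolute.
\end{proof}

\section{Retrieving homomorphisms}\label{section:main}

We now show that centres suffice to construct homomorphisms. The values chosen
at earlier stages of the construction will serve as parameters at later ones, so
we have to keep their set rigid. This is the purpose of the next lemma, which is
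the only place where we use that $\cB$ is a core.\footnote{For structures with
constants, all sets are rigid, and $r$ can be taken to be the identity.}

\begin{lemma}\label{lem:retract}
Let $\cB$ be a core of infinite size $\delta$, and suppose that every tree on
$B$ of length $\delta$ has a centre in $\cB$. Then for every rigid
$C\subseteq B$, there is an endomorphism $r$ of $\cB$ that is the identity on
$C$ and has rigid range.
\end{lemma}
\begin{proof}
We may assume that $B=\delta$, so that endomorphisms are elements of $B^\delta$.
Let $Y$ be the tree of their proper initial segments. For an endomorphism $g$,
let
\[R_g=\{f\circ g\mid f\text{ is an endomorphism}\}.\]
This relation is defined by the diagram $\Delta$, together with the equations
$v_\xi=u_{g(\xi)}$ for $\xi<\delta$. It is also $Y$-dense. Indeed, let $k$ be an
endomorphism, and let $\xi<\delta$. Since $\cB$ is a core, there is an
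endomorphism $f$ such that $f\circ g$ is the identity on $\xi$, and then
$k\circ f\circ g\in R_g$ extends $k\res\xi$.

Let $e$ be a centre of $Y$. It belongs to every $R_g$, so it is an endomorphism.
For every endomorphism $g$, we have $e\in R_{g\circ e}$, that is,
$e=f\circ g\circ e$ for some endomorphism $f$. This means that $\ran(e)$ is
rigid. Given a rigid set $C$, choose $f$ such that $r=f\circ e$ is the identity
on $C$. By Observation \ref{obs:rigid}, the range of $r$ is rigid.
\end{proof}

\begin{theorem}\label{th:retrieve}
Let $\cB$ be an infinite core, and let $\theta\ge|B|$ be a cardinal. Suppose
that for every rigid $C\subseteq B$, every tree on $B$ of length at most
$\theta$ has a centre in $\cB_C$. Then every consistent structure $\cA$ of size
at most $\theta$ has a homomorphism to $\cB$.
\end{theorem}
\begin{proof}
Call a map \emph{admissible} if it is good and has rigid range. The empty map is
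admissible, and restrictions of admissible maps are admissible. We prove the
following by induction on cardinals $\nu\le\theta$.
\begin{enumerate}
\item[$(H_\nu)$] If $y$ is admissible and $J\subseteq A$ has size at most $\nu$,
then $y$ has an admissible extension with domain $\dom(y)\cup J$.
\end{enumerate}
The theorem follows from $(H_\theta)$, with $y=\emptyset$ and $J=A$.

It is always enough to find a good extension $z$ of $y$. For if $r$ is obtained
from Lemma \ref{lem:retract} for $C=\ran(y)$, then $r\circ z$ extends $y$ and
has rigid range, and it is good because goodness is definable (Lemma
\ref{lem:rank}). In particular, $(H_\nu)$ holds for finite~$\nu$.

Let $\nu$ be infinite, and assume $(H_{\bar\nu})$ for all cardinals
$\bar\nu<\nu$. Given an admissible $y$ and an injective sequence
$\vec a=\langle a_\eta\mid\eta<\nu\rangle$ in $A\setminus\dom(y)$, we write
\[y[s]=y\cup\{(a_\eta,s(\eta))\mid\eta\in\dom(s)\}\]
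for $s\in B^{\le\nu}$.

\begin{claim}
For every ordinal $\alpha$, and for all such $y$ and $\vec a$, there is
$x\in B^\nu$ such that $y[x]\in G_\alpha$, and $y[x\res\eta]$ is admissible for
all $\eta<\nu$.
\end{claim}
\begin{proof}
We argue by induction on $\alpha$, for all $y$ and $\vec a$ simultaneously. Let
$C=\ran(y)$, let $D=\dom(y)\cup\{a_\eta\mid\eta<\nu\}$, and let
\[Y=\{s\in B^{<\nu}\mid y[s]\text{ is admissible}\}.\]
This is a tree on $B$ of length $\nu$. By our assumption on cardinals below
$\nu$, each of its elements has extensions in $Y$ of every greater length below
$\nu$. Let $x$ be a centre of $Y$ in $\cB_C$.

We first show that $y[x\res\eta]$ is good for all $\eta<\nu$. Let $\xi\le\nu$ be
a limit ordinal with $\xi<\nu$ or $\xi=\omega$. By Lemma \ref{lem:rank}, the
relation
\[\{s\in B^\xi\mid y[s\res\eta]\text{ is good for all }\eta<\xi\}\]
is definable in $\cB_C$. It is $Y$-dense: if $\xi<\nu$, we extend a given
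element of $Y$ to an element of $Y$ of length $\xi$, and if $\xi=\omega$, we
extend it within $Y$ one step at a time. So this relation contains $x\res\xi$.
This suffices, since every $\eta<\nu$ lies below such a $\xi$. All relations of
$\cA$ are finitary, so it also follows that $y[x]$ is a partial homomorphism.

Next, let $\beta<\alpha$ and $a\in A$, and consider
\[R=\{s\in B^\nu\mid y[s]\text{ extends to an element of }
G_\beta(D\cup\{a\})\}.\]
Again, $R$ is definable in $\cB_C$. To see that it is $Y$-dense, let $s\in Y$
have length $\xi$. Let $\vec b$ list the $a_\eta$ for $\xi\le\eta<\nu$ in their
given order, preceded by $a$ in case $a\notin D$. Since $\nu$ is an infinite
cardinal, $\vec b$ has length $\nu$. We apply the claim for $\beta$ to the
admissible map $y[s]$ and to $\vec b$. This gives a map
$z\in G_\beta(D\cup\{a\})$ that extends $y[s]$, and whose restriction to
$\dom(y[s])$ together with any proper initial segment of $\vec b$ is admissible.
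The sequence $s'=\langle z(a_\eta)\mid\eta<\nu\rangle$ extends $s$ and belongs
to $R$. For $\eta<\nu$, the map $y[s'\res\eta]$ is contained in one of these
admissible restrictions, so $s'\res\eta\in Y$. Thus $R$ is $Y$-dense, and
$x\in R$.

Since $\beta$ and $a$ were arbitrary, $y[x]\in G_\alpha$. Finally, let $r$ be
obtained from Lemma~\ref{lem:retract} for $C$. Then
$y[r\circ x]=r\circ y[x]$. Composition with $r$ preserves goodness and
membership in $G_\alpha$, and makes all ranges rigid. Hence $r\circ x$ is as
required.
\end{proof}

To verify $(H_\nu)$, we may assume that $J\setminus\dom(y)$ has size $\nu$. We
let $\vec a$ enumerate this set, and apply the claim to the ordinal $\alpha^*$
from Lemma \ref{lem:rank}. This yields a good extension of $y$ with domain
$\dom(y)\cup J$.
\end{proof}

We can now describe the dividing line in terms of definable relations.

\begin{theorem}\label{th:algebraic}
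An infinite core $\cB$ is absolute if and only if for every rigid
$C\subseteq B$, every tree on $B$ has a centre in $\cB_C$. In particular, an
infinite structure with constants is absolute if and only if every tree on it
has a centre.
\end{theorem}
\begin{proof}
The forward direction is Corollary \ref{cor:centres}, (ii). The reverse
direction follows from Theorem \ref{th:retrieve} and Proposition
\ref{prop:consistent}, (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Item (1) follows from Proposition \ref{prop:consistent}. Suppose that $\cB$ is
not absolute. By the same proposition, there is a consistent structure $\cA$
without a homomorphism to $\cB$. Let $\theta$ be any regular cardinal with
$\theta>\delta$ and $\theta\ge|A|$. By Theorem \ref{th:retrieve}, the conclusion
of Corollary \ref{cor:centres} fails. Therefore:
\begin{enumerate}
\item[$(*)$] If $\lambda\ge2^{2^\theta}$ is regular and there is a
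$(\theta,\lambda)$-guessing tree, then $\cB$ is not compact at $\lambda$.
\end{enumerate}
If $\mu$ is $\theta$-suitable, then $2^{2^\theta}\le2^\mu=\mu^+$. So (2) follows
from $(*)$ and Proposition~\ref{prop:suitable}.

If there is no inner model with a measurable cardinal, then $2^\mu=\mu^+$ and
$\square_\mu$ hold at every singular strong limit cardinal $\mu$. This is a
well-known consequence of the covering lemma for the Dodd--Jensen core model
\cite{dj}, and of the fact that square holds in that model \cite{welch}. Hence
every singular strong limit cardinal of cofinality greater than $\theta$ is
$\theta$-suitable. By (2), a core that is not absolute is then not
$\kappa$-compact for any $\kappa$. Together with (1), this gives (a).

Item (b) holds for all regular $\lambda\ge\theta^{++}$, by $(*)$, Corollary
\ref{cor:L} and Proposition~\ref{prop:fh}.

In (c), $\cB$ is $\kappa$-compact by Proposition \ref{prop:fh}. Substructures of
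consistent structures are consistent, so we may choose $\cA$ of size less than
$\kappa$, and then $\theta<\kappa$. If $\theta\le\theta'<\kappa$, then any
$\theta'$-suitable cardinal is $\theta$-suitable and greater than $\theta'$. So
the $\theta$-suitable cardinals are unbounded in $\kappa$. By (2), $\cB$ is not
$\bar\kappa$-compact for any $\bar\kappa<\kappa$.
\end{proof}

\section{On the optimality of the dichotomy}\label{section:optimal}

This section provides the two examples that make up Theorem \ref{th:optimal}.

\begin{proof}[Proof of Theorem \ref{th:optimal}]
For (1), let $\cB$ be $(\delta,<)$ with constants. The structure $(\delta+1,<)$,
with all unary predicates empty, shows that $\cB$ is not $\delta$-compact. To
see that $\cB$ is absolute, let $\cA$ be consistent, and let $h(a)$ be the least
$b$ such that $\{(a,b)\}$ is good. Then $h$ preserves the unary predicates. If
$a<a'$ holds in $\cA$, extend $\{(a',h(a'))\}$ to a good map $z$ that is defined
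at $a$. Then $h(a)\le z(a)<z(a')=h(a')$. So $h$ is a homomorphism.

\medskip

For (2), let $D_i$ be the set of sequences in $2^\omega$ with eventual value
$i$, for $i<2$. For $x\in2^{\le\omega}$, let $\pi_n(x)=x\res n$, which equals
$x$ if $x$ has length at most $n$. Let $\cB$ have domain
$2^{<\omega}\cup D_0\cup D_1$. Its relations are $D_0$, $D_1$, the graphs of the
maps $\pi_n$, and all constants. This is a countable core in a countable
language.

\begin{claim}
$\cB$ is not $\omega_1$-compact, and hence not absolute.
\end{claim}
\begin{proof}
Let $X\subseteq2^\omega$ be a set that is not Borel. Let $\cA$ have domain
$2^{\le\omega}$, with the graphs of the $\pi_n$, with $X$ and
$2^\omega\setminus X$ interpreting $D_0$ and $D_1$, and with all other
predicates empty. A homomorphism from $\cA$ to $\cB$ would restrict to a
continuous map on $2^\omega$ under which $X$ is the preimage of the countable
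set $D_0$. So there is none.

Every countable subset of $A$ is contained in
$2^{<\omega}\cup\{x_k\mid k<\omega\}$ for some dense injective sequence
$\langle x_k\mid k<\omega\rangle$ in $2^\omega$. We recursively choose $h(x_k)$
in $D_0$ if $x_k\in X$, and in $D_1$ otherwise. For $k>0$, take $j<k$ such that
the common initial segment of $x_j$ and $x_k$ has maximal length $n$, and let
$h(x_k)$ extend $h(x_j)\res n$. Then $h(x_k\res m)=h(x_k)\res m$ is
well-defined, and $h$ is a homomorphism on this substructure.
\end{proof}

\begin{claim}
If a structure $\cA$ has a homomorphism to $\cB$ after $\sigma$-closed forcing,
then it has one in the ground model.
\end{claim}
\begin{proof}
Working below a condition, assume that every condition forces $\dot h$ to be a
homomorphism. Fix a well-order of the forcing. For $a\in A$, let $p_{a,0}$ be
the trivial condition, and let $p_{a,n+1}$ be the first extension of $p_{a,n}$
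that decides $\pi_{n+1}(\dot h(a))$. Take a lower bound of these conditions that
decides $\dot h(a)$, and let $h(a)$ be the decided value. Then $h$ preserves all
unary relations. Suppose that $(a,b)$ is in the relation of $\cA$ that
corresponds to $\pi_n$. Then $\pi_m(\dot h(a))=\pi_m(\dot h(b))$ is forced for
all $m\le n$, and so $p_{a,n}=p_{b,n}$. This condition forces
$\dot h(b)=\pi_n(\dot h(a))=\pi_n(h(a))$. Hence $h(b)=\pi_n(h(a))$.
\end{proof}

We finish with the standard lifting argument. Let $\kappa$ be strongly compact,
and let $G$ be generic for $\Col(\omega_1,{<}\kappa)$. Both claims hold in
$V[G]$, where $\kappa=\aleph_2$. In $V[G]$, let $\cA$ be a structure on a
cardinal $\lambda\ge\kappa$ whose substructures of size less than $\kappa$ have
homomorphisms to $\cB$. In $V$, let $j\colon V\to M$ be the ultrapower by a fine
$\kappa$-complete ultrafilter on $\mathcal P_\kappa(\lambda)$. There is $S\in M$
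with $j[\lambda]\subseteq S\subseteq j(\lambda)$ and $|S|<j(\kappa)$ in $M$. As
$M$ is closed under countable sequences, the remaining factor of
$j(\Col(\omega_1,{<}\kappa))$ is $\sigma$-closed in $V[G]$. Let $H$ be generic
for this factor over $V[G]$, and lift $j$ to $j\colon V[G]\to M[G][H]$. By
elementarity, the substructure of $j(\cA)$ on $S$ has a homomorphism to
$j(\cB)=\cB$. Composing it with $j\res\lambda$, we obtain a homomorphism from
$\cA$ to $\cB$ in $V[G][H]$. By the second claim, there is one in $V[G]$.
Together with the first claim, this shows that $\cB$ has compactness number
$\aleph_2$ in $V[G]$.
\end{proof}

\appendix

\section{On \texorpdfstring{$\omega$}{omega}-categorical structures}\label{appendix}

Infinite-domain constraint satisfaction is mostly studied for
$\omega$-categorical structures. For these, we need not assume that $\cB$ is a
core, and the dichotomy becomes explicit. Two structures are
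\emph{homomorphically equivalent} if each has a homomorphism to the other. Such
structures have the same compactness properties.

\begin{corollary}
Let $\cB$ be a countable $\omega$-categorical structure in a countable language.
Either $\cB$ is homomorphically equivalent to a finite structure, and hence
$\omega$-compact, or it is homomorphically equivalent to a countable core that
is not absolute. In the second case, $\cB$ can only have a compactness number if
there is an inner model with a measurable cardinal.
\end{corollary}
\begin{proof}
By a theorem of Bodirsky \cite{bod}, $\cB$ is homomorphically equivalent to a
finite or countable $\omega$-categorical structure $\cB'$ in which every
endomorphism agrees with an automorphism on any given finite set. Suppose that
$\cB'$ is infinite. Then it is a core, and its endomorphisms are injective. Let
$\cA$ be an uncountable elementary extension of $\cB'$. Every countable subset
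of $A$ is contained in a copy of $\cB'$. So $\cA$ is consistent by Proposition
\ref{prop:consistent}, while a homomorphism from $\cA$ to $\cB'$ would have to
be injective. Hence $\cB'$ is not absolute, and Theorem \ref{th:main}, (a)
applies.
\end{proof}

\section*{Open Questions}

Our proof needs $\cB$ to be a core in order to use earlier values as parameters,
and it needs $2^\mu=\mu^+$ in order to obtain property (G). We do not know
whether either assumption is necessary.

\begin{question}\leavevmode
\begin{itemize}
\item Does Theorem \ref{th:main} hold for structures that are not
homomorphically equivalent to cores?
\item If a core that is not absolute has a compactness number, does
$\square_\mu$ fail for all sufficiently large $\mu$?
\end{itemize}
\end{question}

\end{document}
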